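\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{\it Remark}
\newcommand{\Proof}{\noindent {\it Proof. }}
\newcommand{\finesp}{\hspace*{\fill} $\Box$\vspace{0.5\baselineskip}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Hwbu}{{\cal H}_{wbu}}

\begin{document}

\title{A direct factorization of weakly uniformly\\ continuous mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Gonz\'alez and
Guti\'errez that a holomorphic mapping $f$ between complex Banach spaces is
weakly uniformly continuous on bounded sets exactly when $f=g\circ S$, with
$S$ a compact operator and $g$ a holomorphic mapping which is again weakly
uniformly continuous on bounded sets.
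The factors are obtained from the continuity hypothesis alone, by means of a
finite telescoping sum, and holomorphy passes from $f$ to $g$ by density.
As an application, we recover the factorization of polynomials, with a norm
estimate free of the polarization constant.
\end{abstract}

Our purpose is to show that the factorization theorem of Gonz\'alez and
Guti\'errez \cite{GG} follows from a simple fact about arbitrary mappings
between Banach spaces. Their theorem describes the holomorphic mappings
which are weakly uniformly continuous on bounded sets, a class studied in
\cite{AHV}, as the compositions $g\circ S$ of a compact operator $S$ and a
holomorphic mapping $g$ of the same class.

The proof in \cite{GG} starts from a result on Cauchy nets and multilinear
mappings. It then factors multilinear mappings by induction on the number of
variables, keeping track of the norms, applies this to each Taylor
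coefficient of $f$, and reassembles the series with the help of the
polarization, Stirling and Cauchy--Hadamard formulas.
Other approaches to the polynomial step are available: Toma \cite{To}
dominated weakly uniformly continuous polynomials by compact subsets of the
dual, and this was derived in \cite{ALRR}, and quantitatively in \cite{Mi},
from the uniform factorization of compact sets of compact operators.
Factorizations of holomorphic mappings through other operator ideals are
given in \cite{AG,GGinj,BGV}, and a version for differentiable mappings,
with a normed intermediate space, in \cite{CG}.
As far as we know, all these arguments go through the Taylor coefficients or
the derivative of the mapping. Ours uses neither, and it does not rely on any
factorization theorem for linear operators.

In Section~\ref{general} we factor every mapping $f$, holomorphic or not,
which is weakly uniformly continuous on bounded sets (Theorem~\ref{fac}).
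The operator $S$ is read off from the definition of this property.
The one difficulty is that the hypothesis concerns bounded sets, while a
bound on $\|Sx\|$ gives no bound on $\|x\|$. We overcome it by moving $x$
into a fixed ball in finitely many steps, along which the variations of $f$
are dominated by a geometric series.

In Section~\ref{holo} we observe that the second factor is holomorphic
whenever $f$ is, and this completes the proof of the theorem of \cite{GG}.
Section~\ref{pol}, which is not needed for that purpose, treats polynomials
and multilinear mappings.

We have not found Theorem~\ref{fac} in the literature, but two of its
ingredients are familiar. Assembling operators whose norms tend to zero into
a compact operator with values in a $c_0$-sum is a classical device, also
employed in \cite{GG}. Choosing one weak neighbourhood for each ball of an
increasing sequence is the pattern behind the Banach--Dieudonn\'e theorem and
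the mixed topologies of \cite{Wi}; the former was applied to factorization
problems in \cite{ALRR}.
\medskip

Throughout, $X$, $Y$ and $Z$ are Banach spaces, real or complex unless
otherwise stated. Operators are linear and bounded, and $B_X$ is the closed
unit ball of $X$. A mapping $f:X\to Y$ is {\it weakly uniformly continuous on
bounded sets\/} if for all $r,\eta>0$ there is a weak zero neighbourhood $W$
in $X$ such that $\|f(x)-f(y)\|\leq\eta$ whenever $x,y\in rB_X$ and
$x-y\in W$. Such a mapping is, in particular, norm uniformly continuous on
bounded sets. For complex spaces, ${\cal H}(X;Y)$ denotes the holomorphic
mappings from $X$ into $Y$, and $\Hwbu(X;Y)$ those which are weakly uniformly
continuous on bounded sets.

\section{Uniformly continuous mappings}
\label{general}

This section contains the construction of the two factors.

Note first that every weak zero neighbourhood in $X$ contains a set of the
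form $\{x:\operatorname{dist}(x,N)<\delta\}$, where $\delta>0$ and $N$ is a
closed subspace of finite codimension. Indeed, if $N$ is the common kernel of
$\phi_1,\ldots,\phi_m\in X^*$, then
$|\phi_i(x)|\leq\|\phi_i\|\operatorname{dist}(x,N)$ for each $i$.
The inclusion is preserved if $N$ is replaced by a smaller subspace.

\begin{Th}
\label{fac}
Let $f:X\to Y$ be any mapping which is weakly uniformly continuous on bounded
sets. Then there are a Banach space $Z$, a compact operator $S:X\to Z$ with
dense range, and a mapping $g:Z\to Y$, weakly uniformly continuous on bounded
sets, such that $f=g\circ S$.
\end{Th}

\Proof
Fix $\eps>0$ (its value matters only in Section~\ref{pol}).
By the preceding observation, we can choose closed subspaces
$N_1\supseteq N_2\supseteq\cdots$ of finite codimension, with quotient maps
$q_n:X\to X/N_n$, and numbers $\delta_n>0$, so that
\begin{equation}
\label{hyp}
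\|f(x)-f(y)\|\leq 2^{-n}\eps
\quad\mbox{if}\quad \|x\|,\|y\|\leq (n+1)^2,\ \ \|q_n(x-y)\|<\delta_n .
\end{equation}
Define an operator from $X$ into the $c_0$-sum of the spaces $X/N_n$ by
$$
Sx:=\left(\frac{q_nx}{n}\right)_{n=1}^\infty ,
$$
and let $Z$ be the closure of its range. Keeping only the first $n$
coordinates gives a finite rank operator at distance at most $1/n$ from $S$,
so $S$ is compact.

Suppose $\|Sx\|<n$. For $j\geq n$ we have $\|q_jx\|\leq j\|Sx\|<j^2$, so we
can pick $x_j\in x+N_j$ with $\|x_j\|\leq j^2$. We take $x_j=x$ as soon as
$j^2\geq\|x\|$. Since $x_{j+1}-x_j\in N_j$, condition (\ref{hyp}) with index
$j$ applies to $x_j$ and $x_{j+1}$, and hence
\begin{equation}
\label{tele}
\|f(x)-f(x_n)\|\leq\sum_{j\geq n}\|f(x_{j+1})-f(x_j)\|
\leq\sum_{j\geq n}2^{-j}\eps=2\cdot 2^{-n}\eps .
\end{equation}
If also $\|Sy\|<n$, choose $y_n$ in the same way. Then
$\|x_n\|,\|y_n\|\leq n^2$ and $q_n(x_n-y_n)=q_n(x-y)$. Using (\ref{tele}) for
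$x$ and for $y$, and (\ref{hyp}) for the pair $x_n,y_n$, we get
\begin{equation}
\label{key}
\|f(x)-f(y)\|\leq 5\cdot 2^{-n}\eps
\quad\mbox{if}\quad \|Sx\|,\|Sy\|<n,\ \ \|q_n(x-y)\|<\delta_n .
\end{equation}

When $Sx=Sy$, (\ref{key}) applies for all large $n$, and so $f(x)=f(y)$.
Thus $g(Sx):=f(x)$ is well defined on $S(X)$. Writing $\pi_n:Z\to X/N_n$ for
the $n$th coordinate map, (\ref{key}) says that, for $z,w\in S(X)$,
\begin{equation}
\label{keyg}
\|g(z)-g(w)\|\leq 5\cdot 2^{-n}\eps
\quad\mbox{if}\quad \|z\|,\|w\|<n,\ \ \|\pi_n(z-w)\|<\delta_n/n .
\end{equation}
In particular, $g$ is norm uniformly continuous on bounded subsets of $S(X)$,
so it extends continuously to $Z$. The conditions on $z$ and $w$ in
(\ref{keyg}) are open, hence (\ref{keyg}) holds for $z,w\in Z$ as well.
Finally, $\pi_n$ has finite rank, so $\{z\in Z:\|\pi_nz\|<\delta_n/n\}$ is a
weak zero neighbourhood. As $n$ is arbitrary, (\ref{keyg}) shows that $g$ is
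weakly uniformly continuous on bounded sets.
\finesp

\section{Holomorphic mappings}
\label{holo}

We now deduce the theorem of \cite{GG}. From complex analysis we need only
Weierstrass' theorem on locally uniform limits, and the standard fact that a
mapping $g:Z\to Y$ is holomorphic if and only if it is continuous and
$\lambda\mapsto g(z+\lambda w)$ is entire for all $z,w\in Z$
\cite[Theorem~8.7]{Mu}.

\begin{Th}
\label{main}
For complex Banach spaces $X$, $Y$ and $f\in{\cal H}(X;Y)$, the following
are equivalent:

{\rm (a)} $f\in\Hwbu(X;Y)$;

{\rm (b)} $f=g\circ S$ for some Banach space $Z$, some compact operator
$S:X\to Z$, and some $g\in\Hwbu(Z;Y)$;

{\rm (c)} the same holds with $g\in{\cal H}(Z;Y)$.
\end{Th}

\Proof
(a) $\Ra$ (b). Take $Z$, $S$ and $g$ from Theorem~\ref{fac}. Given
$z,w\in Z$, choose sequences $(a_i)$, $(b_i)$ in $X$ with $Sa_i\to z$ and
$Sb_i\to w$. Since $g$ is norm uniformly continuous on bounded sets, the
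entire functions
$$
\lambda\longmapsto f(a_i+\lambda b_i)=g(Sa_i+\lambda Sb_i)
$$
converge to $g(z+\lambda w)$, uniformly for $\lambda$ in bounded sets.
The limit is therefore entire, and $g$ is holomorphic.

(b) $\Ra$ (c) is obvious.

(c) $\Ra$ (a). Let $r,\eta>0$, and let $K$ be the closure of $S(rB_X)$.
As $K$ is compact, there is $\delta>0$ such that $\|g(z)-g(w)\|\leq\eta$ for
$z,w\in K$ with $\|z-w\|<\delta$. The weak and norm topologies agree on the
compact set $K-K$, so there is a weak zero neighbourhood $V$ in $Z$ with
$\|v\|<\delta$ for all $v\in(K-K)\cap V$. Then $S^{-1}(V)$ is a weak zero
neighbourhood in $X$, and $\|f(x)-f(y)\|\leq\eta$ whenever $x,y\in rB_X$ and
$x-y\in S^{-1}(V)$.
\finesp

\section{Polynomials}
\label{pol}

Here we check that the same construction yields the polynomial and
multilinear factorizations of \cite{GG}. These are stated there for mappings
which are only assumed to be weakly continuous on bounded sets, so we need
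the following theorem of Aron, Herv\'es and Valdivia
\cite[Theorem~2.9]{AHV}. We include a short proof. Polynomials are
continuous, and need not be homogeneous unless we say so.

\begin{Prop}
\label{ahv}
If a polynomial $P:X\to Y$ is weakly continuous on bounded sets, then it is
weakly uniformly continuous on bounded sets.
\end{Prop}

\Proof
We use induction on the degree, the case of constants being trivial.
For $u\in X$, the polynomial $D_u(h):=P(h+u)-P(h)$ has lower degree and is
weakly continuous on bounded sets, so the induction hypothesis applies to it.

Given $r,\eta>0$, take an absolutely convex weak zero neighbourhood $W$ with
$\|P(h)-P(0)\|\leq\eta$ for $h\in 2rB_X\cap 2W$. Bounded sets are weakly
precompact, so $rB_X\subseteq F+W$ for a finite set $F\subseteq rB_X$.
Choose a weak zero neighbourhood $V\subseteq W$ such that
$\|D_u(h)-D_u(h')\|\leq\eta$ for all $u\in F$ and all $h,h'\in 2rB_X$ with
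$h-h'\in V$.

If $x,y\in rB_X$ and $x-y\in V$, pick $u\in F$ with $x-u\in W$. Then
$h:=x-u$ and $h':=y-u$ both lie in $2rB_X\cap 2W$, and
$$
\|P(x)-P(y)\|\leq\|P(h)-P(h')\|+\|D_u(h)-D_u(h')\|\leq 3\eta .
$$
This proves the result.
\finesp

For a $k$-homogeneous polynomial $P$, let $\hat P$ be the associated
symmetric $k$-linear mapping. The next result is proved in \cite{GG} with
$\|\hat P\|$ in place of $\|P\|$. Since every factorization $P=Q\circ S$
satisfies $\|P\|\leq\|Q\|\cdot\|S\|^k$, our estimate is optimal up to $\eps$.

\begin{Cor}
\label{facpol}
Let $P:X\to Y$ be a $k$-homogeneous polynomial which is weakly continuous on
bounded sets, and let $\eps>0$. Then $P=Q\circ S$, where $S:X\to Z$ is a
compact operator, $Q:Z\to Y$ is a $k$-homogeneous polynomial which is weakly
uniformly continuous on bounded sets, and
$$
\|Q\|\cdot\|S\|^k\leq\|P\|+\eps .
$$
\end{Cor}

\Proof
By Proposition~\ref{ahv}, the proof of Theorem~\ref{fac} applies to $f=P$
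with the given $\eps$. Put $Q:=g$, and define a continuous mapping on $Z^k$ by
$$
B(z_1,\ldots,z_k):=\frac{1}{2^kk!}\sum_{\theta_i=\pm1}
\theta_1\cdots\theta_k\,Q(\theta_1z_1+\cdots+\theta_kz_k).
$$
The polarization formula \cite[Theorem~1.10]{Mu} gives
$B(Sx_1,\ldots,Sx_k)=\hat P(x_1,\ldots,x_k)$. By density, $B$ is $k$-linear
and $Q(z)=B(z,\ldots,z)$, so $Q$ is a $k$-homogeneous polynomial.

Clearly $\|S\|\leq1$. If $\|Sx\|<1$, then (\ref{tele}) with $n=1$ provides
$x_1\in B_X$ such that $\|Q(Sx)-P(x_1)\|\leq\eps$. These points $Sx$ are
dense in $B_Z$, whence $\|Q\|\leq\|P\|+\eps$.
\finesp

\begin{Rem}
{\rm
A $k$-linear mapping $A:X_1\times\cdots\times X_k\to Y$ is a $k$-homogeneous
polynomial on the product $X$, which we endow with the maximum norm.
Suppose it is weakly continuous on bounded sets, and carry out the above
construction after shrinking each $N_n$ to
$(N_n\cap X_1)\times\cdots\times(N_n\cap X_k)$.
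Then $Z=Z_1\times\cdots\times Z_k$ with the maximum norm, and $S$ is the
product of compact operators $S_i:X_i\to Z_i$ with dense range and norm at
most one. By density, $g$ is $k$-linear. We obtain the multilinear
factorization of \cite{GG}:
$$
A=g\circ(S_1,\ldots,S_k),\qquad
\|g\|\cdot\|S_1\|\cdots\|S_k\|\leq\|A\|+\eps ,
$$
with $g$ weakly uniformly continuous on bounded sets.}
\end{Rem}

\end{document}
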